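\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{obs}[teo]{Remark}

\newcommand{\M}{\mathsf{M}}
\newcommand{\tM}{\widetilde{\mathsf{M}}}
\newcommand{\U}{\mathsf{U}}
\DeclareMathOperator{\rk}{rk}

\title[Matroid relaxations and two binomial identities]{Matroid relaxations, Kazhdan--Lusztig polynomials and two binomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks

\begin{document}

\begin{abstract}
In this note we give a short proof of a theorem of Ferroni and Vecchi: relaxing a circuit-hyperplane increases the Kazhdan--Lusztig, inverse Kazhdan--Lusztig and $Z$-polynomials of a matroid by polynomials that depend only on the rank, have non-negative coefficients, and have known degrees. Earlier proofs obtain the signs and degrees from separately established formulas for uniform matroids or for wheels and whirls. We use no such formula. All the computation reduces to one application of Vandermonde's convolution and one of Pascal's rule.
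\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Taking the Kazhdan--Lusztig polynomials of Coxeter groups as a model, Elias, Proudfoot and Wakefield \cite{EPW} attached a polynomial $P_\M$ to every matroid $\M$. Two companions followed: the $Z$-polynomial $Z_\M$ of Proudfoot, Xu and Young \cite{PXY}, and the inverse Kazhdan--Lusztig polynomial $Q_\M$ of Gao and Xie \cite{GX}. All three come from recursions over the lattice of flats, so a small modification of $\M$ can have an effect that is hard to track.

In \cite[Theorem 1.3]{FV} Ferroni and Vecchi showed that for circuit-hyperplane relaxation this effect depends only on the rank $k$. It consists in adding polynomials $p_k$, $q_k$ and $z_k$, which have non-negative coefficients and whose degrees they determined. From this they deduced that matroids with a free basis are non-degenerate. They also obtained formulas for all sparse paving matroids, extending work of Lee, Nasr and Radcliffe \cite{LNR}.

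Their proof has two stages. The first shows that $p_k$, $q_k$ and $z_k$ exist. The second evaluates them on particular matroids, using formulas for uniform matroids \cite{PWY,GX} and for wheels and whirls \cite{LXY}, and then compares coefficients.

Later work has generalized the theorem and shortened the first stage. Ferroni, Nasr and Vecchi \cite{FNV} extended it to stressed hyperplanes. Karn, Nasr, Proudfoot and Vecchi \cite{KNPV} proved an equivariant version, with an existence argument based on sums over all subsets and on the palindromicity of $Z_\M$. Existence also follows from the theory of valuations, developed in this setting by Ardila and Sanchez \cite{AS} and by Ferroni and Schr\"oter \cite{FS}. In each of these approaches the second stage remains: one learns what the corrections are by importing the polynomials of uniform matroids.

\subsection{Outline and main results}
Our purpose is to remove the second stage. Set $p_1(t)=1$ and
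\begin{align}
p_k(t)&=\sum_{1\le i<k/2}\frac{2}{k-i+1}\binom{k}{i+1}\binom{k-i-2}{i-1}t^i &&(k\ge2),\label{eq:p}\\
q_k(t)&=\sum_{0\le i<k/2}\left(\binom{k}{i}-\binom{k}{i-1}\right)t^i &&(k\ge1),\label{eq:q}\\
z_k(t)&=\sum_{1\le i<k}\frac{2}{k}\binom{k}{i-1}\binom{k}{i+1}t^i &&(k\ge1).\label{eq:z}
\end{align}
We prove the theorem of Ferroni and Vecchi in the following explicit form.

\begin{teo}\label{main}
Let $\M$ be a matroid of rank $k\ge1$, and let $\tM$ be obtained from it by relaxing a circuit-hyperplane. Then
\[
P_{\tM}=P_\M+p_k,\qquad Q_{\tM}=Q_\M+q_k,\qquad Z_{\tM}=Z_\M+z_k.
\]
The coefficients of $p_k$, $q_k$ and $z_k$ are non-negative integers, and
\[
\deg p_k=\deg q_k=\left\lfloor\tfrac{k-1}{2}\right\rfloor,\qquad \deg z_k=k-1.
\]
\end{teo}

The polynomials $p_2$ and $z_1$ are zero, as the tables in \cite{FV} also record. In these two cases the degree formulas give $0$, and they are to be read as saying that the polynomial is constant.

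The polynomials themselves are not new. Formula \eqref{eq:z} is derived in \cite{FV} from \cite{LXY}, and the coefficients in \eqref{eq:q} are identified in \cite{FV} with a known integer sequence. A product expression equivalent to \eqref{eq:p} is derived from the uniform case by Zhang \cite[Section 2]{Zhang}. We also borrow the use of subsets and palindromicity from \cite{KNPV}. Our contribution is to solve the resulting recursions directly, so that existence, signs and degrees are proved together.

Section \ref{sec:two} collects the definitions and the two general facts that we need. Section \ref{sec:three} contains the proof. In Section \ref{sec:four} we explain how \eqref{eq:p} can be found and compare the argument with earlier ones.

\section{Basics and Notations}\label{sec:two}

\subsection{Matroid theory}
Our terminology is that of Oxley \cite{Oxley}. Let $\M$ be a matroid on $E$. For any $A\subseteq E$, we write $\M^A$ for the restriction to $A$ and $\M_A$ for the contraction by $A$. The latter has rank function $S\mapsto\rk(A\cup S)-\rk(A)$, and it is loopless exactly when $A$ is a flat. The uniform matroid of rank $k$ on $n$ elements is $\U_{k,n}$.

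We use Whitney's expansion of the characteristic polynomial, along with its reversal:
\[
\chi_\M(t)=\sum_{S\subseteq E}(-1)^{|S|}t^{\rk(\M)-\rk(S)},\qquad
\overline{\chi}_\M(t)=\sum_{S\subseteq E}(-1)^{|S|}t^{\rk(S)}.
\]
Both vanish if $\M$ has a loop. The symbol $[t^i]f$ denotes the coefficient of $t^i$ in $f$, and $\binom{a}{b}=0$ when $b<0$ or $b>a$.

\subsection{Kazhdan--Lusztig polynomials}
The polynomials $P_\M,Q_\M\in\mathbb{Z}[t]$ equal $1$ if $\M$ is empty and $0$ if $\M$ has a loop. If $\M$ has rank $k>0$, they have degree less than $k/2$. Subject to these conditions, they are determined by
\begin{align}
t^kP_\M(t^{-1})&=\sum_{A\subseteq E}\chi_{\M^A}(t)\,P_{\M_A}(t),\label{eq:defP}\\
t^kQ_\M(t^{-1})&=\sum_{A\subseteq E}(-1)^{k-\rk(A)}\,Q_{\M^A}(t)\,\overline{\chi}_{\M_A}(t);\label{eq:defQ}
\end{align}
see \cite[Theorem 2.2]{EPW} and \cite[Theorem 1.2]{GX}. The $Z$-polynomial is
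\begin{equation}\label{eq:defZ}
Z_\M(t)=\sum_{A\subseteq E}t^{\rk(A)}P_{\M_A}(t).
\end{equation}
These sums are usually taken over flats. The other subsets contribute zero, since their contractions have loops. If $\M$ itself has a loop, every term in \eqref{eq:defP} and \eqref{eq:defQ} vanishes.

A loopless matroid of rank $1$ has $\overline\chi=1-t$ and $P=Q=1$. Beyond this, we need two facts. The first is that $Q_{\M_1\oplus\M_2}=Q_{\M_1}Q_{\M_2}$ \cite[Lemma 3.1]{GX}. Thus adding a coloop does not change $Q$, and Boolean matroids have $Q=1$.

To state the second, call a polynomial $f$ \emph{$k$-palindromic} if $t^kf(t^{-1})=f(t)$. Such a polynomial is zero if its degree is less than $k/2$.

\begin{lema}[{\cite[Proposition 2.3]{PXY}}]\label{pal}
If $\M$ has rank $k$, then $Z_\M$ is $k$-palindromic.
\end{lema}

\begin{proof}
Applying \eqref{eq:defP} to each contraction gives
\[
t^kZ_\M(t^{-1})=\sum_{A\subseteq E}t^{k-\rk(A)}P_{\M_A}(t^{-1})
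=\sum_{A\subseteq S\subseteq B\subseteq E}(-1)^{|S\smallsetminus A|}\,t^{\rk(B)-\rk(S)}P_{\M_B}(t).
\]
The sum over $A$ vanishes unless $S=\varnothing$, and the remaining terms add up to $Z_\M(t)$.
\end{proof}

\section{Relaxations of a Matroid}\label{sec:three}

\subsection{Circuit-hyperplanes and minors}
Let $\M$ be a matroid of rank $k$ on $E$, and let $H$ be both a circuit and a hyperplane, so that $|H|=k$. Adjoining $H$ to the bases of $\M$ produces a matroid $\tM$, the \emph{relaxation} \cite[Proposition 1.5.14]{Oxley}.

\begin{ex}\label{basic}
For every $k\ge1$, the ground set of the first summand of $\U_{k-1,k}\oplus\U_{1,1}$ is a circuit-hyperplane. It is the only $k$-subset that is not a basis, so the relaxation is $\U_{k,k+1}$.
\end{ex}

\begin{lema}\label{minors}
The rank functions of $\M$ and $\tM$ differ only at $H$, where they take the values $k-1$ and $k$. Moreover:
\begin{enumerate}[(a)]
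\item If $A\subsetneq H$, then $\M^A=\tM^A$ is Boolean, $\M_A$ has rank $k-|A|$, and $\tM_A$ is the relaxation of its circuit-hyperplane $H\smallsetminus A$.
\item We have $\M^H\cong\U_{k-1,k}$, the matroid $\M_H$ is loopless of rank $1$, and $\tM_H$ has a loop.
\item If $A\not\subseteq H$, then $\M_A=\tM_A$. If $A$ is also a flat other than $E$, then $\M^A=\tM^A$.
\end{enumerate}
\end{lema}

\begin{proof}
The new basis raises the rank of a set $X$ only if $|X\cap H|>\rk(X)$. This fails if $H\not\subseteq X$, since $X\cap H$ is then independent. It also fails if $H\subsetneq X$, since $X$ then spans. This proves the first assertion.

In (a), the set $A$ is independent and $H\smallsetminus A$ is a circuit and a hyperplane of $\M_A$. The rank functions of $\M_A$ and $\tM_A$ differ only at this set, and by one. In (b), $H$ is a circuit and a hyperplane of $\M$, and a proper spanning subset of $\tM$. In (c), no superset of $A$ equals $H$, and the only flat properly containing $H$ is $E$.
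\end{proof}

\subsection{The Kazhdan--Lusztig polynomial and the $Z$-polynomial}
These two invariants are handled together by the following identity.

\begin{lema}\label{vandermonde}
For every $k\ge1$,
\[
\sum_{j=1}^k\binom{k}{j}t^{k-j}p_j(t)=z_k(t)+t^{k-1}.
\]
\end{lema}

\begin{proof}
The term $j=1$ is $kt^{k-1}$, which is the part of degree $k-1$ on the right. For $j\ge2$, the monomial $t^i$ of $p_j$ contributes in degree $k-r$, where $r=j-i$. The condition $1\le i<j/2$ becomes $1\le i<r$, so $r\ge2$. For $2\le r\le k$, the coefficient of $t^{k-r}$ on the left is therefore
\begin{align*}
\frac{2}{r+1}\sum_{i=1}^{r-1}\binom{k}{r+i}\binom{r+i}{i+1}\binom{r-2}{i-1}
&=\frac{2}{r+1}\binom{k}{r-1}\sum_{i=1}^{r-1}\binom{k-r+1}{i+1}\binom{r-2}{r-1-i}\\
&=\frac{2}{r+1}\binom{k}{r-1}\binom{k-1}{r},
\end{align*}
by Vandermonde's convolution. This equals $\frac2k\binom{k}{r-1}\binom{k}{r+1}=[t^{k-r}]z_k$.
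\end{proof}

\begin{prop}\label{PZ}
We have $P_{\tM}-P_\M=p_k$ and $Z_{\tM}-Z_\M=z_k$.
\end{prop}

\begin{proof}
Assume the statement for all positive ranks below $k$; for $k=1$ this assumes nothing. Subtract \eqref{eq:defZ} for $\M$ from \eqref{eq:defZ} for $\tM$ and use Lemma \ref{minors}. The sets $A\not\subseteq H$ cancel, and $A=H$ contributes $-t^{k-1}$. A non-empty $A\subsetneq H$ contributes $t^{|A|}p_{k-|A|}$ by the induction hypothesis. Hence
\[
Z_{\tM}-Z_\M=(P_{\tM}-P_\M)+\sum_{j=1}^{k-1}\binom kj t^{k-j}p_j-t^{k-1}.
\]
By Lemma \ref{vandermonde}, this says that
\[
Z_{\tM}-Z_\M-z_k=P_{\tM}-P_\M-p_k.
\]
The left side is $k$-palindromic by Lemma \ref{pal} and \eqref{eq:z}. The right side has degree less than $k/2$. So both sides are zero.
\end{proof}

\subsection{The inverse Kazhdan--Lusztig polynomial}
Here the restriction to $H$ enters the recursion. We determine its polynomial in the course of the same induction.

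\begin{prop}\label{Q}
We have $Q_{\tM}-Q_\M=q_k$.
\end{prop}

\begin{proof}
Put $D=Q_{\tM}-Q_\M$ and $c_k=Q_{\U_{k-1,k}}$. Subtract \eqref{eq:defQ} for $\M$ from \eqref{eq:defQ} for $\tM$ and use Lemma \ref{minors}.
\begin{itemize}
\item The set $A=E$ contributes $D$. Every other $A\not\subseteq H$ contributes zero: its two terms agree if it is a flat, and both vanish if it is not.
\item The set $A=H$ contributes $-(t-1)c_k$.
\item If $A\subsetneq H$ and $j=k-|A|$, then $\overline\chi_{\tM_A}-\overline\chi_{\M_A}=(-1)^j(t^j-t^{j-1})$. So $A$ contributes $(t-1)t^{j-1}$.
\end{itemize}
Altogether,
\begin{equation}\label{eq:D}
D(t)-t^kD(t^{-1})=(1-t)\Biggl(\,\sum_{j=1}^k\binom kj t^{j-1}-c_k(t)\Biggr).
\end{equation}
We now prove the proposition by induction on $k$, together with the formula
\begin{equation}\label{eq:c}
[t^i]c_k=\binom{k}{i+1}-\binom{k}{i}\qquad(0\le i<k/2).
\end{equation}
The formula holds for $k=1$, because $\U_{0,1}$ is a loop and so $c_1=0$.

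Suppose that \eqref{eq:c} holds for $k$. In degrees below $k/2$, the right side of \eqref{eq:D} then agrees with $(1-t)(1+t)^k$, while the left side agrees with $D$. Since $\deg D<k/2$, we obtain $D=q_k$ for every relaxation in rank $k$.

In particular, Example \ref{basic} gives $c_{k+1}=c_k+q_k$. For $i<k/2$, Pascal's rule yields
\[
[t^i]c_{k+1}=\binom{k}{i+1}-\binom{k}{i-1}=\binom{k+1}{i+1}-\binom{k+1}{i}.
\]
For $i=k/2$, the first and last expressions are both zero, because $\deg c_{k+1}<k/2$ and $\binom{2i+1}{i+1}=\binom{2i+1}{i}$. Thus \eqref{eq:c} holds for $k+1$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
The three equalities are Propositions \ref{PZ} and \ref{Q}. Applied to Example \ref{basic}, they show that $p_k$, $q_k$ and $z_k$ have integer coefficients. Every coefficient displayed in \eqref{eq:p}, \eqref{eq:q} and \eqref{eq:z} is strictly positive. For \eqref{eq:p} this is because $i<k/2$ gives $k-i-2\ge i-1$, and for \eqref{eq:q} it is because binomial coefficients increase up to the middle. The degrees can now be read from the ranges of summation. The only empty sums are $p_2$ and $z_1$. \qed

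\section{Final remarks}\label{sec:four}

\subsection{Finding the formula for $p_k$}
Formula \eqref{eq:p} need not be guessed once \eqref{eq:z} is. For fixed $r\ge2$, the coefficient
\[
[t^{k-r}]z_k=\frac{2}{r+1}\binom{k}{r-1}\binom{k-1}{r}
\]
is a polynomial in $k$ of degree $2r-1$. Lemma \ref{vandermonde} expands it in the basis $\binom{k}{j}$, and the coefficient of $\binom kj$ is $[t^{j-r}]p_j$. The bound $j\le 2r-1$ is then exactly the Kazhdan--Lusztig degree condition $j-r<j/2$.

\begin{ex}
We have $p_1=1$, $p_2=0$, $p_3=2t$, $p_4=3t$ and $p_5=4t+5t^2$. For $k=5$ the left side of Lemma \ref{vandermonde} is
\[
5t^4+10t^2\cdot2t+5t\cdot3t+(4t+5t^2)=(4t+20t^2+20t^3+4t^4)+t^4.
\]
The polynomial in parentheses on the right is $z_5$. These values agree with the tables of \cite{FV}.
\end{ex}

\subsection{Comparison with earlier proofs}
The recursion relating $z_k$ to the $p_j$, equation \eqref{eq:D} and Example \ref{basic} all occur, in equivalent forms, in \cite{FV}. The characterization of $P_\M$ by the palindromicity of $Z_\M$ comes from \cite{PXY} and is made explicit in \cite{BV}. It was applied to relaxations in \cite{KNPV}.

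Up to the point where these recursions are written down, our argument is of the same kind as the existence proofs in \cite{FV} and \cite{KNPV}. The difference lies in what follows. The proof in \cite{FV} continues with three formulas from other papers and with inequalities between coefficients. The proof in \cite{KNPV} continues with the equivariant formulas for uniform matroids \cite{GXY} and with branching rules for skew Specht modules. Here these steps are replaced by Lemma \ref{vandermonde} and the induction on \eqref{eq:c}. We do not recover the extensions to stressed hyperplanes or to group actions.

\begin{obs}
The corank-one polynomials that were inputs to the original proof become consequences of this one. Indeed, \eqref{eq:c} gives $Q_{\U_{k-1,k}}$. Adding a coloop does not change $P$ \cite[Proposition 2.7]{EPW}, so Theorem \ref{main} and Example \ref{basic} give $P_{\U_{k,k+1}}=p_1+\dots+p_k$.
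\end{obs}

\end{document}
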